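\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ds}{\underline{s}}
\newcommand{\us}{\overline{s}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\rank}{rank}

\title{The range of the equivariant Rasmussen invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all values of Sano's equivariant Rasmussen invariant $(\ds,\us)$. For any $a,b\geq 0$, we construct a strongly invertible knot with $(\ds,\us)=(-2a,2b)$ that bounds a ribbon disk with group $\ZZ$. As an application, for every $n\geq1$ we obtain an exotic pair of such disks that become smoothly isotopic after exactly $n$ stabilizations. The proofs use no computer calculation.
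\end{abstract}

\section{Introduction}

A knot $K\subset S^3$ is \textit{strongly invertible} if a rotation $\tau$ of order two carries it to itself with the opposite orientation. The rotation extends linearly over $B^4$, so each slice disk $\Delta$ of $K$ has a partner $\tau\Delta$. Comparing the two has been a productive way to find exotic disks \cite{Hay21,HS24,DMS23,DMT26}.

In \cite{San25}, Sano used the action of $\tau$ on the Bar-Natan complex to refine the $\FF_2$-Rasmussen invariant $s$ to a pair of even integers with $\ds\leq s\leq\us$. His main theorem states that Hayden's knots $J_n$ satisfy
\[
    \ds(J_n)=0<2\leq\us(J_n),
\]
which shows that their symmetric pairs of disks are exotic. These knots bound invariant surfaces of genus one, so in fact $\us(J_n)=2$. The sequel \cite{San26} treats many more slice knots, including two Whitehead doubles. Every non-trivial value computed there for a slice knot is $(0,2)$ or $(-2,0)$, and it is announced that the knots of \cite{Hay23} give values beyond $2$. In this paper, we show that every conceivable value occurs. A slice disk is called a \textit{$\ZZ$-disk} if its complement has fundamental group $\ZZ$.

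\begin{theorem}\label{thm:main}
For any integers $a,b\geq0$, there is a strongly invertible knot $K$ that bounds a ribbon $\ZZ$-disk and has
\[
    \ds(K)=-2a,\qquad \us(K)=2b.
\]
\end{theorem}

A slice knot has $s=0$, so no other pairs are possible. By a \textit{stabilization} of an oriented surface, we mean the attachment of an embedded $1$-handle compatible with the orientation.

\begin{corollary}\label{cor:exotic}
Let $K$ be as in Theorem~\ref{thm:main}, with $(a,b)\neq(0,0)$. For every slice disk $\Delta$ of $K$, the disks $\Delta$ and $\tau\Delta$ are not smoothly isotopic rel $K$ after fewer than $\max(a,b)$ stabilizations of each. If $\Delta$ is a $\ZZ$-disk, they are topologically isotopic rel $K$.
\end{corollary}

\begin{corollary}\label{cor:triples}
A triple of integers is $(\ds(K),s(K),\us(K))$ for some strongly invertible knot $K$ if and only if its entries are even and non-decreasing.
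\end{corollary}

The knots in Theorem~\ref{thm:main} are sums of members of a single family and their mirrors. For $n\geq1$, let $\cX_n$ be the free $\FF_2[H]$-complex with generators $\xi,\xi'$ in bidegree $(0,0)$ and $\eta$ in bidegree $(-1,-2n)$, with
\[
    d\eta=H^n(\xi+\xi'),\qquad \tau\xi=\xi',\quad\tau\xi'=\xi,\quad \tau\eta=\eta.
\]

\begin{theorem}\label{thm:blocks}
For each $n\geq1$, there is a strongly invertible knot $K_n$, bounding a ribbon $\ZZ$-disk $\Delta_n$, whose reduced Bar-Natan complex is locally equivalent to $\cX_n$. In particular,
\[
    \ds(K_n)=-2n,\qquad\us(K_n)=0.
\]
The least number of stabilizations that make $\Delta_n$ and $\tau\Delta_n$ smoothly isotopic rel $K_n$ is exactly $n$. The least genus of a slice surface $\Sigma$ of $K_n$ that is smoothly isotopic to $\tau\Sigma$ rel $K_n$ is also $n$.
\end{theorem}

Knot Floer homology gives related results. Dai, Mallick and Stoffregen \cite{DMS23} found slice knots of arbitrarily large isotopy-equivariant genus, and Guth \cite{Gut22} used cabling to find exotic disks that survive arbitrarily many stabilizations. On the Khovanov side, Hayden \cite{Hay23} found exotic surfaces that survive one stabilization. Borodzik, Dai, Mallick and Stoffregen \cite{BDMS25} obtained unbounded lower bounds for the strictly equivariant genus, on a family whose isotopy-equivariant genus is at most one. The main difficulty is that a large value of $s-\ds$ requires $H$-torsion of large order, which is scarce in Bar-Natan homology (see \cite[Section 1]{Hay23}). In Theorem~\ref{thm:blocks}, the classes of $\Delta_n$ and $\tau\Delta_n$ differ by an element of order exactly $H^n$.

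We construct $K_n$ by twisting an unknot in many places, three strands at a time. Each twist can be undone by either of two band moves, so the knot bounds one surface for each vertex of a cube. These surfaces account for all of the homology in degree zero, and relations occur only along edges of the cube. We arrange that no vertex can be joined to its image under $\tau$ without passing a surface of genus at least $n$. We then replace each twist by a tangle that makes the groups cyclic and keeps this obstruction.

Several ideas are borrowed. Interlocking many band moves to prevent the reuse of a handle was proposed in \cite{Hay23}. The description of full twists in top homological degree goes back to \cite{Roz10,CK12,Wil21}. Reading an $\FF_2[H]$-module from the components of sublevel sets is the idea behind N\'emethi's graded roots \cite{Nem05}. Up to regrading, the $\cX_n$ are the complexes of involutive Heegaard Floer theory whose linear combinations were analyzed by Dai and Stoffregen \cite{DS19}.

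\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the facts we need about cobordism maps and local equivalence. Section~\ref{sec:twist} studies the full twist on three strands. In Section~\ref{sec:unknots}, we bound the complex of a twisted unknot by a combinatorial condition and give examples that satisfy it. In Section~\ref{sec:Z}, we modify the examples to obtain $\ZZ$-disks and prove Theorem~\ref{thm:blocks}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Put $R=\FF_2[H]$ with $\deg H=-2$, and $A=R[X]/(X(X+H))$. Links lie in $\RR^3$, and $B^4$ minus a fixed boundary point is identified with $\RR^3\times(-\infty,0]$. Cobordisms are smooth and oriented. Isotopies of tangles and surfaces are rel boundary, and are smooth unless stated otherwise.

\subsection{Cobordism maps}

For a tangle diagram $T$, let $[T]$ be Bar-Natan's complex in the category of undotted cobordisms modulo local relations, taken over $\FF_2$ \cite{BN05}. A cobordism $W$ induces a map $\phi_W$, whose homotopy class depends only on the isotopy class of $W$. These constructions respect planar composition.

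The automorphism $\theta(X)=X+H$ of $A$ commutes with the maps of all undotted cobordisms. For a non-empty link diagram $D$, let $C(D)$ be the $\theta$-invariant part of the Bar-Natan complex defined by $A$, with quantum grading lowered by one. We write $\BN$ for its homology. This is a basepoint-free model of the reduced complex. Indeed, let $X_p$ be multiplication by $X$ at a point $p$ of $D$. Then $X_p$ maps $C(D)$ isomorphically onto the usual reduced complex $\operatorname{im}X_p$, with inverse $H^{-1}(1+\theta)$ (compare \cite{Shu14,Wig16}). In particular, $C(D)$ is a direct summand of the unreduced complex.

For a knot $K$, the quantum degrees are even and $\BN(K)$ modulo torsion is a copy of $R$ in homological degree $0$. For a $k$-component unlink, $\BN$ lies in homological degree $0$. Its top quantum degree is $k-1$, and this degree contains a single non-zero element $\mathbf 1$.

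A connected surface $\Sigma\subset B^4$ of genus $g$ bounded by $K$ defines a class $[\Sigma]\in\BN^{0,-2g}(K)$. We use the following facts.
\begin{itemize}
\item[(F1)] If every component of a link cobordism $W$ meets the incoming link, then $\phi_W$ is non-zero on homology after inverting $H$ \cite{Ras10,San20}. Hence $[\Sigma]$ is not torsion. Also, by taking closures, a tangle cobordism made of isotopies and band moves never induces a null-homotopic map.
\item[(F2)] A stabilization multiplies $[\Sigma]$ by $H$ \cite[Section 3]{Hay23}.
\item[(F3)] For the isomorphisms $\tau\colon C(D)\to C(\tau D)$ given by rotating diagrams about an axis in the page, $\tau\phi_W\simeq\phi_{\tau W}\tau$ \cite[Section 4.5]{San25}.
\end{itemize}

\subsection{Local equivalence}

The following formalism is adapted from involutive Floer theory; see \cite{BDMS25} for its use in Bar-Natan homology.

\begin{definition}
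A \textit{$\tau$-complex} is a bigraded, finitely generated free $R$-complex $C$ with a chain involution $\tau$, whose homology has rank one and is torsion outside homological degree $0$. A \textit{local map} is a chain map $f$ of bidegree $(0,0)$ with $f\tau\simeq\tau f$ that is a quasi-isomorphism after inverting $H$. Two $\tau$-complexes are \textit{locally equivalent} if there are local maps in both directions. Let $\ds(C)$ be the largest quantum degree of a homogeneous non-torsion homology class fixed by $\tau$, and put $\us(C)=-\ds(C^*)$.
\end{definition}

A local map $C\to C'$ gives $\ds(C)\leq\ds(C')$. Local equivalence is preserved by duals and tensor products. Directly from the definition, $\ds(\cX_n)=-2n$ and $\us(\cX_n)=0$.

A diagram $D$ of a strongly invertible knot $K$ is \textit{symmetric} if it is invariant under $\tau$ and the axis lies in the page. Then $C(D)$ is a $\tau$-complex. The involutive Reidemeister moves induce local equivalences \cite[Section 2.2]{San25}, so we write $C(K)$.

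\begin{lemma}\label{lem:formal}
We have $\ds(K)=\ds(C(K))$ and $\us(K)=\us(C(K))$. For mirrors and equivariant connected sums, $C(K^*)\cong C(K)^*$ and $C(K\#K')\cong C(K)\otimes C(K')$.
\end{lemma}

\begin{proof}
The map $X_p$ commutes with $\tau$ when $p$ is a fixed point, so $C(K)$ is Sano's reduced complex. He defines $\ds(K)$ as the top quantum degree of a non-torsion class in the zeroth homology of the cone of $1+\tau$. This module surjects onto the fixed part of $\BN^0(K)$, with kernel a quotient of the torsion module $\BN^{-1}(K)$. This proves the claim for $\ds$. The claims for mirrors and for $\us$ follow from \cite[Section 2.4 and Proposition 1.3]{San25}.

For a connected sum, take $p$ on one of the two arcs joining the summands. Then $p$ and $\tau p$ lie on the same circle in every resolution, so $X_p$ again commutes with $\tau$. The image of $X_p$ is the tensor product of the two reduced complexes.
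\end{proof}

\section{The full twist on three strands}\label{sec:twist}

Consider three vertical strings with alternating orientations. Let $1$ be the trivial tangle, $e_1,e_2$ the Temperley--Lieb generators, and $T=(\sigma_1\sigma_2\sigma_1)^2$ the right-handed full twist. Products are stacked from bottom to top. The tangles $e_iT$ and $Te_i$ differ from $T$ by a band move, and both are isotopic to $e_i$. Each therefore gives a cobordism $e_i\to T$.

\begin{proposition}\label{prop:twist}
The complex $[T]$ is homotopy equivalent to a complex $E$ with
\[
    E^i=0\ \ (i>0),\qquad E^0=q^{-1}(e_1\oplus e_2),\qquad E^{-1}=q^{-2}(e_1e_2\oplus e_2e_1).
\]
Either cobordism $e_i\to T$ induces the inclusion $\iota_i$ of the summand $q^{-1}e_i$. There is a degree-preserving chain map $\psi\colon E\to[1]$ such that $\psi\iota_i$ is the saddle $e_i\to1$.
\end{proposition}

\begin{proof}
Write $\langle\,\cdot\,\rangle$ for the complex before the overall shift, so that $\langle\sigma_i\rangle=(1\to qe_i)$, and write $h$ for the homological shift. The first two Reidemeister moves give
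\[
    \langle e_1\sigma_1\rangle\simeq hq^2e_1,\qquad\langle e_1\sigma_2\sigma_1\rangle\simeq hq\,e_1e_2.
\]
Put $\delta=\sigma_1\sigma_2\sigma_1$. Resolving its first crossing shows that $\langle\delta\rangle$ is equivalent to a complex
\[
    1\longrightarrow q(e_1\oplus e_2)\longrightarrow q^2(e_1e_2\oplus e_2e_1).
\]
We also get $\langle e_1\delta\rangle\simeq h^2q^3e_1e_2$ and, using the third Reidemeister move, $\langle e_2\delta\rangle\simeq h^2q^3e_2e_1$. Multiply the three terms above by $\delta$ and simplify each. The first lies in degrees $0$ to $2$, the second becomes $h^3q^4(e_1e_2\oplus e_2e_1)$, and the third becomes $h^4q^5(e_1\oplus e_2)$. Since $T$ has four negative and two positive crossings, the overall shift is $h^{-4}q^{-6}$. This gives $E$.

Let $x,y$ be crossingless tangles with six ends and no closed component, and suppose that gluing them gives $\ell$ circles. By Euler characteristic, morphisms $x\to y$ have degree at most $\ell-3$, and the only non-zero one of this degree is the union of $\ell$ disks. So a degree-preserving map $q^{-1}e_i\to E^0$ is either $0$ or $\iota_i$. The second claim now follows from (F1).

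Let $x=e_1e_2$, and let $\mu_i\colon x\to e_i$ be the saddles. The tangle $e_1Te_2$ is isotopic to $x$, so two band moves give a cobordism $x\to T$. Depending on their order, it factors through $e_1$ or through $e_2$. By the previous paragraph and (F1), $\iota_1\mu_1\simeq\iota_2\mu_2$. A homotopy between these is a non-zero degree-preserving map $q^{-2}x\to E^{-1}$, so it is the inclusion. Thus the differential on the summand $q^{-2}x$ is $(\mu_1,\mu_2)$. The same argument applies to $x=e_2e_1$.

Define $\psi$ on $E^0$ by the two saddles. On $q^{-2}x$, the composite $\psi d$ is a sum of two cobordisms $x\to1$ of degree $-2$. Here $\ell=1$, so both are disks and the sum is zero.
\end{proof}

Suppose that $\tau$ freely permutes some disjoint balls, each meeting a strongly invertible knot in a tangle. After an equivariant isotopy, there is a symmetric diagram in which these tangles occupy disjoint disks off the axis. A tangle map in one ball of each orbit, together with its conjugate by $\tau$ in the other, then defines a chain map that commutes \emph{strictly} with $\tau$. This gives a three-strand analogue of one inequality in \cite[Proposition 1.6]{San25}.

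\begin{proposition}\label{prop:mono}
Suppose that $K'$ is obtained from $K$ by equivariantly replacing $1$ with $T$ in disjoint balls that are freely permuted by $\tau$. Then there is a local map $C(K')\to C(K)$.
\end{proposition}

\begin{proof}
Apply $\psi$ in one ball of each orbit and its conjugate in the other. This gives an equivariant chain map $\Psi$. Let $L$ be the link with $e_1$ in the chosen balls and its image in the others, and let $W\colon L\to K$ and $W'\colon L\to K'$ be given by the band moves. By Proposition~\ref{prop:twist}, $\Psi\phi_{W'}\simeq\phi_W$. By (F1), $\Psi$ is non-zero on homology after inverting $H$, and so it is local.
\end{proof}

\section{Twisted unknots}\label{sec:unknots}

\subsection{Sites and states}

Let $S\subset\RR^3$ be a sphere, divided by a circle $O$ into a black disk and a white disk. Let $\tau$ be a rotation that preserves $S$ and $O$ and exchanges the colors. A \textit{site} is an arc $\gamma\subset S$ that crosses $O$ transversely in three points. It contains a black chord $\alpha_\gamma$ and a white chord $\beta_\gamma$, which share the middle point. A \textit{system} $\cA$ is a finite set of disjoint sites that is freely permuted by $\tau$. Put $N=|\cA|$.

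Each site has a rectangular neighborhood, its \textit{box}. Viewed from outside $S$, the box meets $O$ in three vertical strings, with the strip between strings $1$ and $2$ black. In these coordinates, $\tau$ maps one box to another by a half-turn of the page. Inserting $T$ equivariantly in all boxes gives a strongly invertible knot $K(\cA)$.

A \textit{state} is a subset $I\subset\cA$. We call the sites in $I$ \textit{white} and the others \textit{black}. Let $O_I\subset S$ be the unlink with $e_1$ in the black boxes and $e_2$ in the white boxes, and put
\[
    g(I)=\frac{N+1-|O_I|}{2},\qquad I^\tau=\{\gamma\mid\tau\gamma\notin I\}.
\]
Here $|O_I|$ is the number of components. Note that $g(I^\tau)=g(I)$.

The link $O_I$ is obtained from $O$ by surgery along one chord of each site, namely the chord of the site's color. Thus $g(I)$ is the genus of a disk with a band attached along each of these chords. Write $\gamma\to\gamma'$ if $\gamma\neq\gamma'$ and the ends of $\beta_\gamma$ and $\alpha_{\gamma'}$ alternate on $O$. Let $M_I$ be the matrix over $\FF_2$ with a column for each white site $\gamma$, a row for each black site $\gamma'$, and entry $1$ when $\gamma\to\gamma'$. Chords of the same color never alternate, so the intersection form of the banded disk is $\left(\begin{smallmatrix}0&M_I\\M_I^{t}&0\end{smallmatrix}\right)$. Hence
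\begin{equation}\label{eq:rank}
    g(I)=\rank M_I.
\end{equation}
In particular, $g(\varnothing)=0$. Two states are \textit{adjacent} if they differ at one site. Let $\Gamma_k$ be the resulting graph on the states with $g\leq k$.

\begin{definition}
A system has \textit{height $n$} if the following hold.
\begin{itemize}
\item[(H1)] No component of $\Gamma_{n-1}$ is preserved by $I\mapsto I^\tau$.
\item[(H2)] There is a path in $\Gamma_n$ from $\varnothing$ to a state $I_0=I_0^\tau$, on which no two consecutive states both have $g=n$.
\end{itemize}
\end{definition}

These conditions force $g(I_0)=n$.

\subsection{Homology in degree zero}

\begin{proposition}\label{prop:upper}
If $\cA$ satisfies \textup{(H1)}, there is a local map $C(K(\cA))\to\cX_n$.
\end{proposition}

\begin{proof}
Put $K=K(\cA)$. For a state $I$, the cobordisms $e_i\to T$ give a cobordism $O_I\to K$. Let $V_I\subset\BN^0(K)$ be the image of its map. By (F3), $\tau V_I=V_{I^\tau}$.

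The submodules $V_I$ are defined by cobordisms, so we may compute them in any diagram, symmetric or not. Flatten $S$, minus a small disk, onto the page. In this diagram all crossings lie in the boxes. By Proposition~\ref{prop:twist}, the complex of $K$ is equivalent to a complex $C'$ that vanishes in positive homological degrees and has
\[
    (C')^0=\bigoplus_I q^{-N}C(O_I).
\]
The summand for $I$ maps onto $V_I$, and its top quantum degree is $-2g(I)$. A summand of $(C')^{-1}$ has $E^{-1}$ in one box and a fixed color in every other box. Its boundary therefore lies in the summands of two adjacent states.

By (H1), we can write $\Gamma_{n-1}=\Gamma_+\sqcup\Gamma_-$, where the two parts are unions of components and are exchanged by $\tau$. Put $V_\pm=\sum_{I\in\Gamma_\pm}V_I$. In quantum degree $-2k$ with $k<n$, only states of $\Gamma_{n-1}$ contribute to $(C')^0$. No edge joins $\Gamma_+$ to $\Gamma_-$, so
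\[
    \BN^0(K)=V_+\oplus V_-\qquad\text{in quantum degrees greater than $-2n$.}
\]

The module $\BN^0(K)$ vanishes in positive quantum degrees, and $V_\varnothing$ contains a non-torsion class of degree $0$ by (F1). So the quotient by torsion is a degree-preserving surjection $\varepsilon\colon\BN^0(K)\to R$. It satisfies $\varepsilon\tau=\varepsilon$, since $R$ has no non-trivial graded automorphism. For $z$ of degree $-2k$, define
\[
    f(z)=\begin{cases}
    \varepsilon(z_+)\xi+\varepsilon(z_-)\xi'&\text{if $k<n$ and $z=z_++z_-$ with $z_\pm\in V_\pm$,}\\
    \varepsilon(z)\xi&\text{if $k\geq n$.}
    \end{cases}
\]
Since $H^n\xi=H^n\xi'$ in homology, this is an $R$-linear, equivariant map $\BN^0(K)\to H^0(\cX_n)$. It is an isomorphism after inverting $H$.

Finally, $\cX_n$ is a free resolution of $H^0(\cX_n)$, and $\BN^1(K)=0$. By the universal coefficient theorem, homotopy classes of chain maps $C(K)\to\cX_n$ correspond bijectively to maps on zeroth homology. So $f$ lifts to a chain map, and the lift commutes with $\tau$ up to homotopy.
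\end{proof}

\subsection{Systems of every height}

\begin{proposition}\label{prop:height}
For each $n\geq1$, there is a system of height $n$.
\end{proposition}

\begin{proof}
In coordinates $(x,u,v)$, let $S$ bound a long solid cylinder $u^2+v^2\leq1$, and let $O=S\cap\{v=0\}$. The circle $O$ contains an upper line of points $x^+=(x,1,0)$ and a lower line of points $x^-=(x,-1,0)$. Fix $\lambda>0$. We use two kinds of sites \textit{at position $x$}, with the following chords.
\[
\begin{array}{c|cc}
 &\text{black chord}&\text{white chord}\\ \hline
\text{upper site}&x^+\text{ to }(x-\lambda)^-&x^+\text{ to }(x+\lambda)^-\\
\text{lower site}&x^-\text{ to }(x+\lambda)^+&x^-\text{ to }(x-\lambda)^+
\end{array}
\]
Chords of the same color are parallel, so sites are disjoint provided that they share no point of $O$. Two chords alternate when their ends come in opposite orders on the two lines. Thus, for sites at $x$ and $x'$,
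\begin{equation}\label{eq:arrows}
\gamma\to\gamma'\iff
\begin{cases}
0<x'-x<2\lambda&\text{if both are upper,}\\
0<x-x'<2\lambda&\text{if both are lower,}\\
|x-x'|<\lambda&\text{otherwise.}
\end{cases}
\end{equation}

For $n=1$, take one site of each kind at $0$, and let $\tau(x,u,v)=(x,-u,-v)$. The two monochromatic states have $g=0$ and are exchanged by $\tau$. The other two have $g=1$ and are fixed. So the height is $1$.

Now let $n=m+1\geq2$. Put $\epsilon=1/100$, $2\lambda=m+3\epsilon$, and $\tau(x,u,v)=(-x,u,-v)$. This rotation sends a site at $x$ to the site of the same kind at $-x$. For each integer $j$ with $|j|\leq5m^2$, take
\[
    \text{upper sites at }j\pm\epsilon,\qquad\text{lower sites at }j\pm\tfrac14.
\]
No two of these sites share a point of $O$. We call the four sites \textit{cell $j$}, and the two upper ones \textit{pair $j$}. A \textit{block} is a union of $m$ consecutive cells. In a given state, a pair or block is \textit{mixed} if it contains both colors. Steps 1--3 concern a state with $g(I)\leq m$, and use \eqref{eq:rank} and \eqref{eq:arrows}.

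\smallskip
\textbf{Step 1.} \textit{At most $2m^2$ blocks are mixed.}
Inside a block, there is an arrow from each upper site to the next on the right, and from each lower site to the next on the left. There are arrows both ways between the upper and lower sites of a cell. So a block is strongly connected, and a mixed block contains an arrow from a white site to a black site. No arrow joins cells more than $m$ apart. If more than $2m^2$ blocks were mixed, we could choose $m+1$ of them with first cells at least $2m$ apart. Their arrows would give an identity submatrix of $M_I$ of size $m+1$.

\smallskip
\textbf{Step 2.} \textit{No black block lies to the left of a white block.}
Suppose otherwise. The positions of the lower sites fall into $2m$ classes modulo $m$, and each block meets every class. So each class contains an $x$ such that the lower site at $x$ is white and the one at $x-m$ is black. Restrict the column of the site at $x$ to the rows of lower sites. Its leftmost non-zero entry is at $x-m$. These $2m$ columns are therefore independent, contradicting $g(I)\leq m$.

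\smallskip
\textbf{Step 3.} \textit{If a white block lies to the left of a black block, no pair between them is mixed.}
Call $j$ a \textit{descent} if pair $j$ contains a white site and pair $j+m$ contains a black site. Restrict the column of such a white site to the rows of upper sites. Its rightmost non-zero entry lies in pair $j+m$. So $g(I)$ is at least the number of descents. Each class modulo $m$ has a descent, since it meets both blocks. If pair $j_0$ lies between the blocks and is mixed, its class has a descent $j\leq j_0-m$ and another with $j\geq j_0$. This gives $m+1$ descents, a contradiction.

\smallskip
\textbf{Step 4.} \textit{Condition \textup{(H1)} holds.}
Call cell $j$ \textit{central} if $|j|\leq2m^2$, and let $\nu(I)$ be the number of white upper sites in central cells. Then $\nu(I)+\nu(I^\tau)=2(4m^2+1)$. A path in $\Gamma_m$ from $I$ to $I^\tau$ would thus contain a state with $\nu=4m^2+1$. In this state some central pair is mixed, because $\nu$ is odd. Moreover, each color occurs in more than $2m^2$ central cells.

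On each side of the central cells there are $3m^2-m+1>2m^2$ blocks, so by Step 1 one of them is monochromatic. By Steps 2 and 3, these two blocks have the same color. By Step 2, no block of the other color lies between them. So every central cell containing the other color is the first cell of a mixed block. This contradicts Step 1.

\smallskip
\textbf{Step 5.} \textit{Condition \textup{(H2)} holds.}
For $t\in\frac12\ZZ\cup(\ZZ\pm\frac18)$, let $I_t$ consist of the sites at positions less than $t$. As $t$ increases to $0$, these states form a path from $\varnothing$ to $I_0=I_0^\tau$. It suffices to show that $g(I_t)\leq m+1$, and that $g(I_t)\leq m$ when $t\notin\ZZ$. Adding sites cannot lower the rank, so we may assume that there is a cell for every $j\in\ZZ$.

Consider the chords chosen by $I_t$. On the upper line, the white ones end to the left of $t$ and the black ones to the right. So a white chord alternates with exactly those black chords that end to its left on the lower line. The number of distinct non-zero columns is therefore the number of places on the lower line where a black end is immediately followed by a white end.

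The ends of lower sites on this line are white to the left of $t$ and black to the right. Between them, the ends of upper sites form small groups near the points $c\in\frac m2+\ZZ$. The group at $c$ contains black ends, from pair $c+\frac m2$, exactly when $c\geq t-\frac m2$. It contains white ends, from pair $c-\frac m2$, exactly when $c\leq t+\frac m2$. Within a group, the black ends come first. Thus black is followed by white once for each $c\in[t-\frac m2,t+\frac m2]$, and nowhere else. The number of such $c$ is $m+1$ if $t\in\ZZ$, and $m$ otherwise.
\end{proof}

\section{Surfaces with cyclic group}\label{sec:Z}

\subsection{A replacement for the full twist}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=.65,>=stealth,rounded corners=4pt]
\draw[very thick] (1,-.8)--(1,4.8) (1,5.2)--(1,5.8) (1,6.2)--(1,7.8);
\draw[very thick] (2,-.8)--(2,4.8) (2,5.2)--(2,7.8);
\draw[very thick] (3,-.8)--(3,4.8) (3,5.2)--(3,7.8);
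\draw[red,thick] (1.3,7)--(.3,7)--(.3,6)--(1.88,6) (2.12,6)--(2.88,6);
\draw[red,thick,->] (3.12,6)--(3.6,6)--(3.6,5)--(.3,5)--(.3,0)--(2.4,0);
\draw[blue,thick,->] (.7,1)--(2.55,1)--(2.55,3)--(1.65,3);
\draw[blue,thick,->] (2.3,2)--(1.4,2)--(1.4,4)--(3.4,4);
\node[red] at (.05,2.5) {$\gamma_0$};
\node[blue] at (2.77,2) {$\gamma_1$};
\node[blue] at (3.65,4) {$\gamma_2$};
\foreach \x/\y in {1/7,1/0,2/0,1/1,2/1,2/3,2/2,2/4,3/4}
  \node[circle,fill,inner sep=1.6pt] at (\x,\y) {};
\foreach \y in {0,...,7} \node[gray] at (-.7,\y) {\small$\y$};
\foreach \x in {1,2,3} \node at (\x,-1.3) {$\x$};
\end{tikzpicture}
\caption{The three twisting arcs. Heights are shown on the left, and dots mark the points where an arc meets a string.}
\label{fig:Q}
\end{figure}

Start with the trivial tangle and the following oriented arcs, shown in Figure~\ref{fig:Q}.
\begin{itemize}
\item $\gamma_1$ runs rightwards through strings $1,2$ at height $1$, then leftwards through string $2$ at height $3$.
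\item $\gamma_2$ runs leftwards through string $2$ at height $2$, then rightwards through strings $2,3$ at height $4$.
\item $\gamma_0$ runs leftwards through string $1$ at height $7$, descends on the left, and runs rightwards through strings $1,2$ at height $0$. On the way down it makes a detour. It goes out at height $6$, over string $1$ and under strings $2,3$, and comes back at height $5$ over all three strings.
\end{itemize}
Thicken each arc to a narrow disk perpendicular to the page. The three disks are disjoint, and each meets the strings in three points of alternating sign. Let $Q$ be the tangle obtained by a right-handed full twist along each disk.

\begin{lemma}\label{lem:Qcut}
The tangle $e_1Q$ is isotopic to $e_1$, and $Qe_2$ is isotopic to $e_2$.
\end{lemma}

\begin{proof}
Before twisting, we may isotope the strings in the complement of the boundaries of the disks. We may also discard a disk that meets the strings only once.

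In $e_1Q$, slide the turnback of strings $1,2$ upwards through $\gamma_0$ and $\gamma_1$, and discard these two arcs. The part of string $2$ between heights $2$ and $4$ then slides across $\gamma_2$, which can be discarded too.

In $Qe_2$, slide the turnback of strings $2,3$ downwards, out of the detour and through $\gamma_2$, and discard $\gamma_2$. The part of string $2$ between heights $1$ and $3$ then slides across $\gamma_1$, so we discard $\gamma_1$. Finally, pull the detour back over string $1$, and slide the part of string $1$ between heights $0$ and $7$ across $\gamma_0$.
\end{proof}

Take a basepoint in front of the page. By the \textit{meridian} of a vertical strand, we mean the loop passing beneath it from left to right.

\begin{lemma}\label{lem:Qgroup}
In the fundamental group of the complement of $Q$, kill either the loop around strings $1,2$ at the bottom, or the loop around strings $2,3$ at the top. In both cases, the quotient is generated by the bottom meridians, and the top and bottom meridians of each string become equal.
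\end{lemma}

\begin{proof}
Write ${}^ux=uxu^{-1}$. For a twisting arc lying in the page, let $g_1,g_2,g_3$ be the loops that pass beneath the three strands in the direction of the arc, just to its right. Let $g_1',g_2',g_3'$ be the corresponding loops on its left. The Wirtinger relations of the right-handed full twist are
\[
    \pi:=g_1g_2g_3=g_1'g_2'g_3',\qquad g_i'={}^{\pi}g_i.
\]
To apply this to $\gamma_0$, push string $1$ from height $7$ along $\gamma_0$ as a thin finger, until the three points of $\gamma_0$ lie side by side at height $0$.

Divide string $1$ at heights $0,1,5,6,7$, string $2$ at heights $0,1,2,3,4,5$, and string $3$ at heights $4,5$. Call the meridians of the resulting segments $x_0,\dots,x_5$, and $y_0,\dots,y_6$, and $z_0,z_1,z_2$, from bottom to top. Put
\[
    u=(y_6z_2)^{-1},\qquad v=x_4x_5^{-1}.
\]
The two sides of the finger start with $x_4$ and $x_5$. After passing under strings $2,3$ they carry ${}^ux_4$ and ${}^ux_5$. In each row below, conjugation by the element on the left acts as shown on the right.
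\[
\begin{array}{l@{\qquad}l}
\pi_0=({}^ux_5)^{-1}x_0y_0=({}^ux_4)^{-1}x_1y_1 & ({}^ux_5,x_0,y_0)\mapsto({}^ux_4,x_1,y_1)\\[2pt]
\pi_1=x_1y_1y_4^{-1}=x_2y_2y_3^{-1} & (x_1,y_1,y_4)\mapsto(x_2,y_2,y_3)\\[2pt]
\pi_2=y_3^{-1}y_4z_0=y_2^{-1}y_5z_1 & (y_3,y_4,z_0)\mapsto(y_2,y_5,z_1)\\[2pt]
{}^uv & (x_3,y_6,z_2)\mapsto(x_2,y_5,z_1)\\[2pt]
v & x_3\mapsto x_4
\end{array}
\]
The first three rows come from the twists. The last two come from the strings passing under the finger at heights $5$ and $6$.

Suppose that $x_0y_0=1$. Then $x_1y_1=x_2y_2=1$. The first row gives $x_4=x_5$, so $v=1$. Hence $x_2=x_3=x_4=x_5$, $y_5=y_6$ and $z_1=z_2$. The second row gives $\pi_1=y_4^{-1}=y_3^{-1}$. The third gives $\pi_2=z_0$, so that
\[
    z_1=z_0=:z,\qquad y_2=y_5=:y,\qquad y_3=z^{-1}yz.
\]
Now $x_5^{-1}=y$ and $u=(yz)^{-1}$, so $\pi_0={}^uy=z^{-1}yz=\pi_1^{-1}$. Therefore $x_2=x_0$ and $y_2=y_0$. We conclude that $(x_5,y_6,z_2)=(x_0,y_0,z_0)$, and that all generators are words in $y_0,z_0$.

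Suppose instead that $y_6z_2=1$. Then $u=1$, $y_5z_1=y_4z_0=1$ and $x_2=x_4$. The third row gives $\pi_2=y_3^{-1}=y_2^{-1}$. The second gives $\pi_1=x_2$, so that
\[
    x_1=x_2=:x,\qquad y_1=y_4=:y,\qquad y_2=xyx^{-1}.
\]
The first row gives $\pi_0=y$, so $y_0=y$ and $x_0=x_5=y^{-1}xy$. Hence $v=xy^{-1}x^{-1}y=y_2^{-1}y$, and
\[
    {}^vy_6=y_5={}^{\pi_2}y_4=y_2^{-1}yy_2={}^vy.
\]
Thus $y_6=y_0$ and $z_2=y^{-1}=z_0$. All generators are words in $x_0,y_0$.
\end{proof}

\subsection{The knots $K_n$}

Fix a system $\cA$ of height $n$. Let $K_n$ be obtained from $O$ by inserting $Q$ in one box of each orbit, and its image under $\tau$ in the other. This is a strongly invertible knot. A half-turn of the page exchanges the two cases in each of Lemmas~\ref{lem:Qcut} and~\ref{lem:Qgroup}, so both lemmas hold in every box.

Given a state $I$, perform a band move between strings $1,2$ at the bottom of each black box, and between strings $2,3$ at the top of each white box. By Lemma~\ref{lem:Qcut}, the result is isotopic to the unlink $O_I$. Cap it off with trivial disks, which are unique up to isotopy \cite{Kam02}. We obtain a connected surface $\Sigma_I$ of genus $g(I)$ bounded by $K_n$, and $\tau\Sigma_I$ is isotopic to $\Sigma_{I^\tau}$. The surface $\Delta_n=\Sigma_\varnothing$ is a ribbon disk.

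\begin{lemma}\label{lem:cyclic}
For every state $I$, we have $\pi_1(B^4\setminus\Sigma_I)\cong\ZZ$.
\end{lemma}

\begin{proof}
This group is the quotient of the knot group by one loop for each band, namely the loop around the two strings that the band joins. Use the diagram obtained by flattening $S$, which has no crossings outside the boxes. By Lemma~\ref{lem:Qgroup}, the quotient is generated by the oriented meridians outside the boxes, and such a meridian is unchanged when the knot passes through a box. So they are all equal. The group is therefore cyclic, and its abelianization is $\ZZ$.
\end{proof}

\begin{lemma}\label{lem:path}
Any $n$-fold stabilization of $\Delta_n$ is isotopic to $\Sigma_{I_0}$. In particular, $H^n[\Delta_n]=[\Sigma_{I_0}]$.
\end{lemma}

\begin{proof}
All stabilizations of a connected surface with cyclic group are isotopic, and they again have cyclic group \cite{Boy88,BS16}. So for $g(I)\leq n$, there is a well-defined surface $\Sigma_I^+$ of genus $n$ obtained by stabilizing $\Sigma_I$.

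Let $I,I'$ be consecutive states on the path of (H2). In the box where they differ, perform both band moves; elsewhere, follow $I$. The isotopy from $e_1Q$ to $e_1$ does not disturb the top band, so the resulting link is obtained from $O_I$ by one planar band move. It is thus an unlink, and capping it off gives a surface $\Sigma$. If this last band move splits a circle, it cancels against one of the caps, and $\Sigma$ is isotopic to $\Sigma_I$. If it joins two circles, $\Sigma$ is obtained from $\Sigma_I$ by tubing two caps together. The same holds with $I'$ in place of $I$.

Hence $\Sigma$ has genus at most $\min(g(I),g(I'))+1\leq n$, and stabilizing it to genus $n$ gives both $\Sigma_I^+$ and $\Sigma_{I'}^+$. Following the path, $\Sigma_\varnothing^+$ is isotopic to $\Sigma_{I_0}^+=\Sigma_{I_0}$. The last claim follows from (F2).
\end{proof}

\begin{proposition}\label{prop:local}
The $\tau$-complex $C(K_n)$ is locally equivalent to $\cX_n$.
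\end{proposition}

\begin{proof}
We first construct a local map $C(K_n)\to\cX_n$. The copies of $\gamma_1$ and $\gamma_2$ in all boxes form a system $\cA'$ with $2N$ sites. The knot $K_n$ is obtained from $K(\cA')$ by twisting along the copies of $\gamma_0$. By Propositions~\ref{prop:mono} and~\ref{prop:upper}, it is enough to check (H1) for $\cA'$.

Let $J$ be a state of $\cA'$, and consider a box of $\cA$. If its two sites are both black, $O_J$ meets it in $e_1$ and a circle. If both are white, $O_J$ meets it in $e_2$ and a circle. Otherwise $O_J$ meets it in $1$ or $e_1e_2$, with no circle; each of these is one saddle away from both $e_1$ and $e_2$. Call a state $I$ of $\cA$ a \textit{rounding} of $J$ if it agrees with $J$ in every monochromatic box. Changing one box at a time shows that $|O_J|\leq|O_I|+N$, that is, $g(I)\leq g(J)$.

The roundings of $J$ form a connected set of states, and adjacent states of $\cA'$ have a common rounding. So rounding sends components of $\Gamma_{n-1}(\cA')$ to components of $\Gamma_{n-1}(\cA)$, compatibly with $\tau$. This proves (H1) for $\cA'$.

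For the other direction, take a symmetric diagram $D$ of $K_n$ with all boxes off the axis. Since $I_0=I_0^\tau$, the band moves of $I_0$ produce a symmetric diagram $D_0$ of an unlink. The saddles define a chain map $C(D_0)\to C(D)$ that commutes strictly with $\tau$. The class $\mathbf 1$ is fixed by $\tau$, and $C(D_0)$ has no homology in degree $-1$. So there are homogeneous chains $c_0,c_1,c_2$ in $C(D_0)$ with
\[
    [c_0]=\mathbf 1,\qquad dc_1=(1+\tau)c_0,\qquad dc_2=(1+\tau)c_1.
\]
Denote their images in $C(D)$ by the same letters. Then $c_0$ represents $[\Sigma_{I_0}]$. Let $z$ be a cycle representing $[\Delta_n]$. By Lemma~\ref{lem:path}, there is a chain $w$ with $dw=H^nz+c_0$. Define
\[
    f(\xi)=z,\qquad f(\xi')=\tau z,\qquad f(\eta)=(1+\tau)w+c_1.
\]
Then $df(\eta)=H^n(z+\tau z)$, so $f$ is a chain map. The map $f\tau+\tau f$ kills $\xi,\xi'$ and sends $\eta$ to $dc_2$, so it is null-homotopic. Since $[\Delta_n]$ is not torsion, $f$ is local.
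\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
By Lemma~\ref{lem:cyclic}, $\Delta_n$ is a ribbon $\ZZ$-disk. Proposition~\ref{prop:local} and Lemma~\ref{lem:formal} give the local equivalence class and the values of $\ds$ and $\us$.

The surface $\Sigma_{I_0}$ has genus $n$ and is isotopic to $\tau\Sigma_{I_0}$. By Lemma~\ref{lem:path}, $\Delta_n$ and $\tau\Delta_n$ become isotopic after $n$ stabilizations. Conversely, suppose that they become isotopic after $k$ stabilizations. By (F2) and (F3), the non-torsion class $H^k[\Delta_n]$ is fixed by $\tau$. So $-2k\leq\ds(K_n)=-2n$. In the same way, a slice surface of genus $k$ isotopic to its image under $\tau$ has a fixed non-torsion class of degree $-2k$, so $k\geq n$.
\end{proof}

\section{The main theorem}\label{sec:main}

The next lemma is the counterpart of a special case of the calculation in \cite{DS19}. We give a direct proof.

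\begin{lemma}\label{lem:tensor}
If $1\leq k\leq l\leq2k$, then $C=\cX_k\otimes\cX_k\otimes\cX_l^*$ has
\[
    \ds(C)=-2(2k-l),\qquad\us(C)=2(l-k).
\]
\end{lemma}

\begin{proof}
Put $\cY=\cX_k\otimes\cX_k$. Say that a map is \textit{$r$-local} if it satisfies the definition of a local map, except that it has quantum degree $-2r$. Then $-\ds(C)/2$ is the least $r$ for which there is an $r$-local map $\cX_l\to\cY$. Likewise, $\us(C)/2$ is the least $r$ for which there is an $r$-local map $\cY\to\cX_l$.

After setting $H=1$, the complexes $\cX_l$ and $\cY$ become the cellular chain complexes of an interval and a square, with the antipodal involutions. Give vertices weight $0$, the edge of the interval weight $l$, the edges of the square weight $k$, and its face weight $2k$. A homogeneous map of quantum degree $-2r$ is the same as a linear map on cells that raises weights by at most $r$. A chain map is a quasi-isomorphism after inverting $H$ exactly when it sends a vertex to a sum of an odd number of vertices. In particular, this requires $r\geq0$. Note that an invariant $0$-chain always has an even number of vertices.

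Let $f\colon\cX_l\to\cY$ be $r$-local with $r<2k-l$. Then $r<k$ and $l+r<2k$, so every homotopy vanishes and $f$ is strictly equivariant. Since $\tau$ acts freely on the edges of the square, $f(\eta)=(1+\tau)c$ for some $1$-chain $c$. Taking boundaries shows that $f(\xi)+dc$ is invariant. But it has an odd number of vertices, a contradiction. For $r=2k-l$, the map
\[
    \xi\mapsto\xi\otimes\xi,\qquad\xi'\mapsto\xi'\otimes\xi',\qquad\eta\mapsto\eta\otimes\xi+\xi'\otimes\eta
\]
is $r$-local, with homotopy $\eta\mapsto\eta\otimes\eta$.

Let $f\colon\cY\to\cX_l$ be $r$-local with $r<l-k$. Again every homotopy vanishes, and now $f$ also kills all edges. So $f$ sends all four vertices to the same $0$-chain. This chain is invariant, a contradiction. For $r=l-k$, the projection of the square onto its first factor is $r$-local.
\end{proof}

\medskip
\noindent\textbf{Theorem~\ref{thm:main}} (Restated)\textbf{.}
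\textit{For any integers $a,b\geq0$, there is a strongly invertible knot $K$ that bounds a ribbon $\ZZ$-disk and has $(\ds(K),\us(K))=(-2a,2b)$.}

\begin{proof}
If $a=b=0$, take the unknot. Otherwise, put
\[
    K=K_{a+b}\,\#\,K_{a+b}\,\#\,K_{a+2b}^*.
\]
Mirrors and boundary connected sums of ribbon $\ZZ$-disks are ribbon $\ZZ$-disks, so $K$ bounds one. By Theorem~\ref{thm:blocks} and Lemma~\ref{lem:formal}, $C(K)$ is locally equivalent to $\cX_{a+b}\otimes\cX_{a+b}\otimes\cX_{a+2b}^*$. Now apply Lemma~\ref{lem:tensor} with $k=a+b$ and $l=a+2b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
If $\Delta$ and $\tau\Delta$ become isotopic after $k$ stabilizations, then $H^k[\Delta]$ is a fixed non-torsion class, so $k\geq a$. Applying this to the mirror gives $k\geq b$. The last claim is the theorem of Conway and Powell that two $\ZZ$-disks with the same boundary are topologically isotopic rel boundary \cite[Theorem 1.2]{CP21}.
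\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triples}]
The conditions are necessary by \cite[Theorem 3]{San25}. Theorem~\ref{thm:main} realizes all such triples with middle entry $0$. The two trefoils have $\ds=s=\us=\pm2$. By the connected sum inequalities \cite[Proposition 1.4]{San25}, adding a trefoil shifts all three invariants by $\pm2$.
\end{proof}

\end{document}
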